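\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{On the facet areas of $k$-reptile tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-reptile} tetrahedron is one that can be cut into $k$ congruent
pieces of its own shape. Matou\v{s}ek and Safernov\'a proved that $k$ must
then be a cube, and Kyn\v{c}l and Pat\'akov\'a simplified their proof.
We give a shorter, self-contained proof. It compares two sets of linear
equations for the areas of the facets, one coming from the tiling and the
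other from the dihedral angles.
\end{abstract}

\section{Introduction}

Let $k\ge2$. We call a $d$-dimensional simplex $S$ a \emph{$k$-reptile} if it
is the union of $k$ mutually congruent simplices that are similar to $S$ and
have disjoint interiors. Mirror images are allowed, and the pieces need not
meet face to face.

In the plane, the possible values of $k$ are the squares, the sums of two
squares, and three times the squares \cite{SWW}. In every dimension $d$, the
Hill simplices are $m^d$-reptiles for all $m\ge 2$ (see, e.g., \cite{KP}).
Matou\v{s}ek and Safernov\'a \cite{MS}, who came to the question from packet
marking on the Internet, showed that no other values occur for $d=3$.

\begin{theorem}\label{t:main}
If a $k$-reptile tetrahedron exists, then $k=m^3$ for an integer $m\ge2$.
In particular, $k\ge 8$.
\end{theorem}

The proof in \cite{MS} reduces the problem to two situations: either all
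dihedral angles are multiples of the smallest one, or there are just two
dihedral angles, each at three edges. It excludes them using scissors
congruence, determinant computations, and lists of cosines of low algebraic
degree.

The simplest proof we know of is that of Kyn\v{c}l and Pat\'akov\'a
\cite[Section~3]{KP}. They keep this reduction and replace the tools just
named by a lemma of Debrunner on the symmetries of a simplex. In the first
situation they still need the inequality for the three dihedral angles at a
vertex, in order to compute further angles, and then a case analysis of the
positions of the smallest angle.

Both proofs reach their contradictions by studying edges and angles. Our new
ingredient is the \emph{areas of the facets}. The tiling expresses $k^{2/3}$
through the ratios of these areas, while the dihedral angles determine the
ratios by linear equations. In the first situation this puts $k^{2/3}$ into a
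totally real field, which is impossible unless $k$ is a cube. Thus the vertex
inequality, the computation of angles, and the case analysis that follows it
all disappear. The same equations settle the second situation, so Debrunner's
lemma is not needed either.

Several ideas are borrowed, although everything we use is proved below.
Lemma~\ref{l:edges} is a variant of \cite[Lemma~3.1]{MS}, and writing $\pi$
as a sum of dihedral angles is \cite[Lemma~3.2]{MS}. The use of symmetry in
the last step comes from \cite{KP}. The linear system in
Lemma~\ref{l:system} is classical; compare Fiedler's theorem in
\cite[Section~2]{MS}. Algebraic conjugates and cyclotomic fields have been
applied to tilings by triangles by Laczkovich \cite{Lacz} and Beeson
\cite{Beeson}.

\heading{Open problems. }
It was conjectured in \cite{MS} that $k=m^d$ for every $k$-reptile simplex of
dimension $d\ge3$. A result of Felikson and Tumarkin \cite[Section~4.1]{FT}
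implies that this fails for $d=4$. They show that the reflection group
$\widetilde F_4$ has a reflection subgroup of index~$4$ whose fundamental
simplex is similar to that of the whole group; such a simplex is a
$4$-reptile. One may ask instead whether $k^{2/d}$ is always an integer. This
is true for $d=4$ by \cite{KP}, and the remark at the end of this note
confirms it in all dimensions when the dihedral angles are rational multiples
of~$\pi$.

\section{Preliminaries}

\heading{Areas and dihedral angles. }
Let $S$ be a tetrahedron with facets $F_1,\dots,F_4$. We write $a_i$ for the
area of $F_i$ and $\theta_{ij}$ for the dihedral angle at the edge
$F_i\cap F_j$.

\begin{lemma}\label{l:system}
{\rm(i)} The ratios $a_i/a_j$ lie in the field generated over $\Q$ by the
cosines of the dihedral angles.

{\rm(ii)} If a permutation $\sigma$ of $\{1,2,3,4\}$ satisfies
$\theta_{\sigma(i)\sigma(j)}=\theta_{ij}$ for all $i\ne j$, then
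$a_{\sigma(i)}=a_i$ for all~$i$.
\end{lemma}

\heading{Proof. }
Projecting the other facets orthogonally to the plane of $F_i$, we see that
$(a_1,\dots,a_4)$ solves the system
\[
x_i=\sum_{j\ne i}x_j\cos\theta_{ij},\qquad i=1,\dots,4.
\]
If $u_i$ is the outer unit normal of $F_i$, then the $i$th equation says that
$u_i$ is orthogonal to $\sum_j x_ju_j$. Since the normals span $\R^3$, the
system is equivalent to $\sum_j x_ju_j=0$, and its solutions form a line.
After adding the equation $x_1+\dots+x_4=1$, the only solution is
$x_i=a_i/(a_1+\dots+a_4)$. Gaussian elimination finds it within the field of
the coefficients, which gives (i). The system is invariant under $\sigma$,
which gives (ii).
\proofend

\heading{Algebraic numbers. }
The \emph{conjugates} of an algebraic number are the complex roots of its
minimal polynomial over $\Q$. We write $\Q\gamma$ for the set of rational
multiples of~$\gamma$.

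\begin{fact}\label{f:real}
In a field generated over $\Q$ by finitely many numbers $\cos\theta$ with
$\theta\in\Q\pi$, every element is algebraic and has only real conjugates.
\end{fact}

Indeed, each generator has the form $(\zeta+\zeta^{-1})/2$ with $\zeta$ a root
of unity, and so do its conjugates. Hence every embedding of the field into
$\mathbb C$ has real image.

\begin{lemma}\label{l:three}
Let $\mu$ be an algebraic number of degree $3$, and let $X$ be a nonempty set
of positive reals. If $\mu x$ is a sum of elements of $X$ (with repetitions
allowed) for every $x\in X$, then $|X|\ge3$.
\end{lemma}

\heading{Proof. }
The $\Q$-linear span of $X$ is closed under multiplication by $\mu$. So for
$x\in X$ it contains $x$, $\mu x$, and $\mu^2x$, which are linearly
independent over $\Q$.
\proofend

\section{The proof}

Suppose that $S$ is a $k$-reptile tetrahedron and that $k$ is not a cube. Put
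$\lambda:=k^{1/3}$. The cubics $x^3-k$ and $x^3-k^2$ have no rational roots, so
they are irreducible. Thus $\lambda$ and $\lambda^2$ have degree $3$ and have
nonreal conjugates.

Comparing volumes, we see that $\lambda S$ is cut into $k$ congruent copies of
$S$, which we call \emph{tiles}. Each facet of $\lambda S$ is cut into facets
of tiles, and so
\begin{equation}\label{e:areas}
\lambda^2a_i=\sum_{j=1}^4 n_{ij}a_j,\qquad i=1,\dots,4,
\end{equation}
with nonnegative integers $n_{ij}$. Similarly, each edge of $\lambda S$ is
covered by edges of tiles.

\begin{observation}\label{o:sum}
Let $e$ be an edge of a tile, lying in the boundary of $\lambda S$. For all
but finitely many $p\in e$, every tile containing $p$ has an edge through $p$
collinear with $e$. The dihedral angles at these edges add up to the dihedral
angle of $\lambda S$ if $p$ lies on an edge of $\lambda S$, and to $\pi$
otherwise.
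\end{observation}

\heading{Proof. }
Discard the vertices of tiles and the points where $e$ meets a tile edge not
collinear with it. If a tile contains a remaining point $p$, but not on an
edge, then it contains a half-ball centered at $p$. This leaves no room in
$\lambda S$ for the tile with the edge $e$. For the sum of the angles, cut the
tiling by the plane through $p$ perpendicular to~$e$.
\proofend

The next lemma is the key step.

\begin{lemma}\label{l:incomm}
There is no $\gamma\in\R$ such that all dihedral angles of $S$ lie in
$\Q\gamma$.
\end{lemma}

\heading{Proof. }
Suppose that there is. The largest facet of $\lambda S$ is cut into at least
two triangles, so an edge of a tile runs through its relative interior. By
Observation~\ref{o:sum}, $\pi$ is a sum of dihedral angles of $S$. Hence
$\pi\in\Q\gamma$, and all dihedral angles lie in $\Q\pi$. By (\ref{e:areas})
and Lemma~\ref{l:system}(i), the number $\lambda^2=\sum_j n_{1j}a_j/a_1$
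belongs to the field generated by their cosines. But $\lambda^2$ has nonreal
conjugates, contrary to Fact~\ref{f:real}.
\proofend

\begin{lemma}\label{l:edges}
For every $\gamma\in\R$, the smallest dihedral angle $\theta$ of $S$ outside
$\Q\gamma$ occurs at three or more edges of $S$.
\end{lemma}

\heading{Proof. }
The angle $\theta$ exists by Lemma~\ref{l:incomm}. It is not a sum of two or
more dihedral angles, since all smaller ones lie in $\Q\gamma$. So by
Observation~\ref{o:sum}, an edge of $\lambda S$ with angle $\theta$ is covered,
without overlaps, by tile edges with angle $\theta$. Now apply
Lemma~\ref{l:three}, with $\mu=\lambda$, to the set of lengths of the edges of
$S$ with angle $\theta$.
\proofend

\heading{Proof of Theorem~\ref{t:main}. }
Lemma~\ref{l:edges} with $\gamma=0$ gives a dihedral angle $\alpha$, and with
$\gamma=\alpha$ it gives another one, $\beta\ne\alpha$. Each occurs at three or
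more of the six edges, so three edges have angle $\alpha$ and the other three
have angle $\beta$.

A graph with four vertices and three edges is a path, a star, or the
complement of a star. Thus we can number the facets so that one of the two
angles occurs exactly for the pairs $12,23,34$, or exactly for the pairs
$14,24,34$. Then Lemma~\ref{l:system}(ii) applies with $\sigma=(14)(23)$ or
$\sigma=(123)$, respectively, and the areas $a_1,\dots,a_4$ take at most two
values. However, by (\ref{e:areas}) and Lemma~\ref{l:three} with
$\mu=\lambda^2$, they take at least three. This contradiction proves the
theorem.
\proofend

\heading{Remark. }
Lemma~\ref{l:system} holds in every dimension $d\ge2$, with the same proof,
and so does (\ref{e:areas}), with $\lambda:=k^{1/d}$ and with $\lambda^{d-1}$
in place of $\lambda^2$. Suppose that all dihedral angles of a $d$-dimensional
$k$-reptile simplex lie in $\Q\pi$. Then $\lambda=k/\lambda^{d-1}$ has only
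real conjugates, by Fact~\ref{f:real}. They are roots of $x^d-k$, so they
belong to $\{\lambda,-\lambda\}$. Hence $\lambda^2=k^{2/d}$ is rational, and
therefore an integer. In particular, if $d$ is odd, then $k$ is a $d$th power.

\end{document}
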